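\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}_N}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Leb}{\mathrm{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\fin}{\hfill$\lozenge$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{A Lindeberg criterion for the empirical spectral distribution of matrices with independent stationary rows}}

\bigskip\textbf{Abstract}
\end{center}

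Consider the sample covariance matrix built from independent copies of an arbitrary square integrable stationary sequence. We give a necessary and sufficient condition for its empirical eigenvalue distribution to converge to the law determined by the spectral density. For an ergodic sequence the condition is that the inner product of two independent whitened rows of length $p$ exceed $\varepsilon p$ with probability $o(1/p)$. The condition holds for every function of a Kolmogorov automorphism or of a stationary Gaussian process. It cannot be dropped: we construct a bounded sequence, mixing of all orders, for which there is no limit at all.

The criterion comes from a general result. For i.i.d.\ rows with any covariance matrix having a limiting spectrum, the Mar\v{c}enko--Pastur equation holds if and only if the weighted norms of one row concentrate and the inner product of two rows satisfies a Lindeberg-type condition.

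\section{Introduction and the main results}

The limiting spectrum of a sample covariance matrix was found by Mar\v{c}enko and Pastur (1967); see Silverstein (1995) for a general population covariance. For independent rows with dependent entries, the usual hypothesis is that of Bai and Zhou (2008), weakened by Yaskov (2014): all bounded quadratic forms of a row obey a law of large numbers. Adamczak (2011) observed that it is not necessary. The known converses are of two kinds. For isotropic rows, Yaskov (2016) characterized the Mar\v{c}enko--Pastur law through quadratic forms in the resolvent of the random matrix itself. Yaskov (2015) and, recently, Xie (2026) characterized the stronger property that all projections of the rows have the predicted spectrum.

Merlev\`ede and Peligrad (2016) took as rows independent copies of a centered stationary sequence $(X_k)$ in $\mathbb{L}^2$. With $\mathcal G_{-\infty}=\bigcap_k\sigma(X_j,j\le k)$, they assumed
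\begin{equation}\label{MP}
\E(X_0|\mathcal G_{-\infty})=0\quad\text{and}\quad \E(X_0X_k|\mathcal G_{-\infty})=\E(X_0X_k)\ \text{ for all }k,
\end{equation}
and proved convergence to a law determined by the spectral density, even under long memory. Yaskov (2018) rederived their theorem from a law of large numbers for quadratic forms. For functions of i.i.d.\ variables see also Banna \textit{et al.} (2015).

In this paper we determine all the stationary sequences in $\mathbb L^2$ for which their conclusion is true. The criterion involves only two rows and no matrix inversion. Its general form, Theorem \ref{general}, appears to be new even for isotropic rows. Inner products of rows have been used before to control moments in models built from frames and codes; see Haikin \textit{et al.} (2018), Chan \textit{et al.} (2019) and Kunisky (2023).

Both directions of our proof use one interpolation, in which the rows are replaced one at a time by a deterministic matrix. It combines Lindeberg's method with a discrete form of the characteristics of von Soosten and Warzel (2019). The idea of deriving necessity from equality in a concavity inequality is taken from Yaskov (2015, 2016); Xie (2026) applies it to log-determinants.

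We now fix the notation. For a symmetric matrix $A$, $F^A$ is its empirical spectral distribution and $\|A\|$ its operator norm. We write $A+t$ for $A+tI$, $|x|$ for the Euclidean norm, $d$ for the L\'evy distance, and $S_F(z)=\int(\lambda-z)^{-1}dF(\lambda)$. A prime on a random object denotes an independent copy. Limits are taken along a sequence of distinct pairs $(N,p)$ with $p/N\to c\in(0,\infty)$, and all conditions refer to that sequence. Given independent copies $x_1,\dots,x_N$ of a random vector $x$ in $\mathbb R^p$, put
\[
\B=\frac1N\sum_{k=1}^Nx_kx_k^\top .
\]
For a probability measure $H$ on $[0,\infty)$, let $F_{c,H}$ be the law whose Stieltjes transform $S$ is determined on $\mathbb C^+$ by
\begin{equation}\label{eqlimit}
z=-\frac1{\underline S}+c\int\frac{\lambda}{1+\lambda\underline S}\,dH(\lambda),\qquad \underline S=-\frac{1-c}z+cS .
\end{equation}
By Silverstein (1995), it is the a.s.\ limit of $F^{\B}$ when $x$ is centered Gaussian with covariance $\Sigma$ and $F^\Sigma\to H$.

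Let $X_k=X_0\circ T^k$ be real and in $\mathbb L^2$, where $T$ is an automorphism of a standard probability space with invariant sigma field $\mathcal I$, and take $x=(X_1,\dots,X_p)^\top$. Define the spectral measure $\mu$ and the conditional spectral measure $\mu_\omega$ on the circle by
\[
\E(X_0X_k)=\int e^{\mathrm ik\lambda}d\mu,\qquad \E(X_0X_k|\mathcal I)=\int e^{\mathrm ik\lambda}d\mu_\omega .
\]
Let $\Leb$ be the normalized Lebesgue measure and $\varphi$ the density with respect to $\Leb$ of the absolutely continuous part of $\mu$. Thus $\varphi=2\pi f$ if there is a spectral density $f$. Fix a symmetric Borel set $\A$ with $\Leb(\A)=1$ that is null for the singular part of $\mu$. Let $H$ be the law of $\varphi$ under $\Leb$. Then $F=F_{c,H}$ is the limit found by Merlev\`ede and Peligrad.

For a real even $g\in\mathbb L^2(\mu)$, the filtered sequence $g*X$ is the stationary sequence whose term of index $0$ is the image of $g$ under the isometry $e^{\mathrm ik\lambda}\mapsto X_k$. Its spectral measure is $g^2\mu$. The \emph{whitened sequence} is
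\[
\xi=\big(\varphi^{-1/2}\mathbf 1_{\A\cap\{\varphi>0\}}\big)*X .
\]
It is a white noise when $\varphi>0$ a.e. Our two conditions are
\begin{equation}
p\,\Pp\Big(\Big|\sum_{k=1}^p\xi_k\xi_k'\Big|>\varepsilon p\Big)\to0\quad\text{for every }\varepsilon>0,\tag{L}\label{L}
\end{equation}
\begin{equation}
\int_\A\frac{d\mu_\omega}{\varphi+t}\ \text{ is a.s.\ constant, for every }t>0.\tag{E}\label{E}
\end{equation}

\begin{theorem}\label{main}
Let $(X_k)$ be any stationary sequence in $\mathbb L^2$. Then $d(F^{\B},F)\to0$ a.s.\ if and only if \eqref{L} and \eqref{E} hold. In particular, for an ergodic sequence this convergence is equivalent to \eqref{L}.
\end{theorem}

\begin{remark}\label{rem}
By Chebyshev's inequality, the quantity in \eqref{L} is always at most $\varepsilon^{-2}$. The condition holds whenever $p^{-1}(\sum_{k\le p}\xi_k\xi'_k)^2$ is uniformly integrable. If $(X_k)$ has a bounded spectral density, one may replace $\xi$ by $X$ in \eqref{L}. Neither condition involves $c$.
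\end{remark}

Condition \eqref{E} serves only to identify the limit, as the next result shows.

\begin{theorem}\label{mixture}
Under \eqref{L} alone, $F^{\B}$ converges a.s.\ to a nonrandom probability distribution $F^*$. For each $s>0$ there is an $\mathcal I$-measurable variable $a$ with values in $(0,1]$ such that
\begin{equation}\label{fixed}
\frac1a=1+c\int_\A\frac{d\mu_\omega}{s+\varphi_a}\,,\qquad\text{and}\qquad S_{F^*}(-s)=\int\frac{d\Leb}{s+\varphi_a}\,.
\end{equation}
Here $\varphi_a$ is the density with respect to $\Leb$ of the absolutely continuous part of $\E(a\mu_\omega)$.
\end{theorem}

\begin{corollary}\label{regular}
If $\E(X_0|\mathcal G_{-\infty})$ is zero, or more generally has a singular spectral measure, then \eqref{L} holds. Hence $F^{\B}$ converges a.s., and the limit is $F$ if and only if \eqref{E} holds.
\end{corollary}

The second condition in \eqref{MP} implies $\mu_\omega=\mu$, because $\E(X_0X_k|\mathcal I)=\lim_n n^{-1}\sum_{j=1}^nX_{-j}X_{k-j}$ is $\mathcal G_{-\infty}$-measurable. So the corollary contains the theorem of Merlev\`ede and Peligrad.

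One might hope that ergodicity, or at least mixing, would make \eqref{L} superfluous. This is false, even for the existence of a limit.

\begin{theorem}\label{counter}
There is a bounded centered stationary sequence, mixing of all orders and having a spectral density, with the following property. If $p$ runs through all positive integers and $p/N\to c\in(0,\infty)$, then almost surely $F^{\B}$ has no weak limit.
\end{theorem}

\section{Some technical results for matrices with independent rows}

In the first three statements of this section, $x=x_p$ is an arbitrary random vector in $\mathbb R^p$ with finite second moments, and $\Sigma=\E xx^\top$. It need not be centered, and $\|\Sigma\|$ need not be bounded.

\begin{theorem}\label{general}
Assume that $F^\Sigma$ converges weakly to a probability measure $H$. Then $d(F^{\B},F_{c,H})\to0$ a.s.\ if and only if
\begin{gather}
\frac1p\,x^\top(\Sigma+t)^{-1}x\to\int\frac{\lambda}{\lambda+t}\,dH(\lambda)\ \text{ in probability, for every }t>0,\label{C1}\\
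p\,\Pp\big(|x^\top(\Sigma+1)^{-1}x'|>\varepsilon p\big)\to0\ \text{ for every }\varepsilon>0.\label{C2}
\end{gather}
\end{theorem}

\begin{corollary}
If $\Sigma=I$, the Mar\v{c}enko--Pastur law holds if and only if $|x|^2/p\to1$ in probability and
\begin{equation}\label{tail}
p\,\Pp(|\ip x{x'}|>\varepsilon p)\to0\quad\text{for every }\varepsilon>0 .
\end{equation}
When $|x|^2/p$ is uniformly bounded, \eqref{tail} is equivalent to $\E\ip x{x'}^4=o(p^3)$.
\end{corollary}

The last assertion is part of Lemma \ref{inc} below. Sufficiency in Theorem \ref{general} comes from the following weighted statement, which also gives Theorem \ref{mixture}.

\begin{proposition}\label{suff}
Let $s>0$, and let $a=a_p\in(0,1]$ be a random variable defined jointly with $x$. Put $D=\E(axx^\top)$ and $Q=(s+D)^{-1}$. Assume that $(F^D)$ is tight, that $\sqrt a\,Q^{1/2}x$ satisfies \eqref{tail}, and that $\E|a+ax^\top Qx/N-1|\to0$. Then
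\[
p^{-1}\big(\E\Tr(\B+s)^{-1}-\Tr Q\big)\to0 .
\]
\end{proposition}

Although \eqref{L} looks nonlinear in the sequence, it defines a linear space. This makes it easy to verify.

\begin{proposition}\label{space}
The variables $V\in\mathbb L^2$ for which $(V\circ T^k)$ satisfies \eqref{L} form a closed linear subspace. It contains every $V$ with a singular spectral measure. It also contains $\mathbb L^2(\mathcal F_\infty)\ominus\mathbb L^2(\mathcal F_{-\infty})$ for every increasing filtration of the form $\mathcal F_k=T^{-k}\mathcal F_0$.
\end{proposition}

Corollary \ref{regular} follows by taking $\mathcal F_k=\sigma(X_j,j\le k)$.

\section{Examples}

\noindent\textbf{1. Kolmogorov automorphisms.} By Rokhlin and Sinai (1961), there is a filtration as in Proposition \ref{space} for which $\mathcal F_\infty$ is the whole sigma field and $\mathcal F_{-\infty}$ is the Pinsker sigma field $\Pi$. Hence $X_0$ satisfies \eqref{L} if and only if $\E(X_0|\Pi)$ does, so every obstruction lies in the zero entropy factor. If $\Pi$ is trivial, then $F^{\B}\to F$ for every $X_0\in\mathbb L^2$. By Theorem \ref{counter}, the Kolmogorov property cannot be weakened here to mixing of all orders.

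\medskip\noindent\textbf{2. Functions of Gaussian processes.} Let $X_k=g(Y_{k+j},j\in\mathbb Z)\in\mathbb L^2$, where $(Y_k)$ is any centered stationary Gaussian process. If $X_0$ lies in the Wiener chaos of order $n$, so does $\xi_0$. Then $\sum_{k\le p}\xi_k\xi_k'$ lies in a chaos of order $2n$ and has second moment at most $p$. By hypercontractivity (Janson, 1997, Theorem 5.10), its fourth moment is $O(p^2)$, which gives \eqref{L}. By Proposition \ref{space}, \eqref{L} therefore holds for every $g$. If the spectral measure of $Y$ has no atoms, the sequence is ergodic and the limit is $F$. This includes deterministic sequences with a nonzero spectral density, such as $Y_k^2-\E Y_0^2$ when the spectral measure of $Y$ is singular with an absolutely continuous convolution square.

\medskip\noindent\textbf{3. Polynomial phases.} Let $\alpha$ be irrational, let $n\ge2$, and let the $U_j$ be independent and uniform modulo $1$. The sequence
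\[
X_k=\sqrt2\cos2\pi(\alpha k^n+U_{n-1}k^{n-1}+\dots+U_0)
\]
is an ergodic white noise. For $n\ge3$, $\E(X_iX_jX_kX_l)$ vanishes unless the indices are equal in pairs. So $\E\ip x{x'}^4=O(p^2)$ and the Mar\v{c}enko--Pastur law holds. For $n=2$ it fails. Indeed, with probability of order $1/p$ we have $|U_0-U_0'|\le1/100$ and $|U_1-U'_1|\le1/(100p)$, and then $\ip x{x'}\ge p/2$ with conditional probability tending to $1$. This case is a real analogue of the Vandermonde matrices of Ryan and Debbah (2009).

\section{Proofs}

\subsection{Preparatory materials}

If two nonnegative matrices differ by a matrix of rank $r$, the values of $\Tr(\cdot+s)^{-1}$ differ by at most $r/s$. By the bounded differences inequality, $p^{-1}(\Tr(\B+s)^{-1}-\E\Tr(\B+s)^{-1})\to0$ a.s. Hence $F^{\B}$ converges a.s.\ to a given law $G$ if and only if
\begin{equation}\label{mean}
p^{-1}\E\Tr(\B+s)^{-1}\to S_G(-s)\quad\text{for all }s>0 .
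\end{equation}

Put $a=s\underline S(-s)$ in \eqref{eqlimit}. Then $a=a_H(s)$ is the unique root in $(0,1]$ of the first equation below, and the second one gives the Stieltjes transform:
\begin{equation}\label{a}
a+c\int\frac{a\lambda}{s+a\lambda}\,dH=1,\qquad S_{F_{c,H}}(-s)=\int\frac{dH}{s+a\lambda}\,.
\end{equation}
Let $\psi(w)=w-1-\log w\ge0$. For compactly supported $H$ and $a=a_H(s)$,
\begin{equation}\label{shannon}
\int\log(s+\lambda)\,dF_{c,H}=\int\log(s+a\lambda)\,dH+\psi(a)/c .
\end{equation}
Indeed, by \eqref{a} the partial derivative of the right side in $a$ vanishes, and the two sides have the same derivative in $s$. Both are $\log s+o(1)$ as $s\to\infty$.

For a random vector $y$ in a real Hilbert space with $\E|y|^4<\infty$, put $\|y\|_\square=(\E\ip y{y'}^4)^{1/8}$. Since $\E\ip y{Az'}^4=\ip{\E y^{\otimes4}}{A^{\otimes4}\E z^{\otimes4}}$ for a deterministic operator $A$, the Cauchy--Schwarz inequality gives
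\begin{equation}\label{CS}
\E\ip y{Az'}^4\le\|A\|^4\|y\|_\square^4\|z\|_\square^4 .
\end{equation}
It follows that $\|\cdot\|_\square$ is a seminorm and that $\|Ay\|_\square\le\|A\|\|y\|_\square$.

For a sequence $x=(x_p)$ put $\|x\|_*=\limsup(\E|x|^2/p)^{1/2}$. We call $x$ \emph{incoherent} if for each $\delta>0$ there is a sequence $y$ with $\|x-y\|_*\le\delta$ and $\|y\|_\square^8=o(p^3)$. Incoherent sequences form a vector space that is closed for $\|\cdot\|_*$. It is stable under multiplication by deterministic matrices of bounded norm and by uniformly bounded random scalars.

\begin{lemma}\label{inc}
Suppose that $\|\E xx^\top\|\le K$ and that $|x|^2/p$ is uniformly integrable. The following are equivalent: (i) $x$ is incoherent; (ii) $x$ satisfies \eqref{tail}; (iii) for every $M$, the vector $\hat x=x\mathbf 1_{\{|x|^2\le Mp\}}$ satisfies $\|\hat x\|^8_\square=o(p^3)$.
\end{lemma}

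\noindent\textbf{Proof.} As $\E\ip x{x'}^2\le K^2p$, we have
\[
\|\hat x\|_\square^8\le\varepsilon^2K^2p^3+M^4p^4\,\Pp(|\ip x{x'}|>\varepsilon p).
\]
So (ii) implies (iii), and (iii) implies (i) by uniform integrability. Assume (i) and write
\[
\ip x{x'}=\ip{x-\hat x}{x'}+\ip{\hat x}{x'-y'}+\ip{\hat x}{y'} .
\]
The first two terms have second moments at most $K\E|x-\hat x|^2$ and $K\E|x-y|^2$. The third has fourth moment $o(p^3)$, by \eqref{CS} and $\|\hat x\|_\square^8\le M^2K^2p^3$. By Markov's inequality, the upper limit of the quantity in \eqref{tail} is at most $9K\varepsilon^{-2}(\|x-\hat x\|_*^2+\delta^2)$, which is arbitrarily small. \fin

\medskip
The next lemma concerns stationary sequences. Its first assertion is Szeg\"o's theorem for measures, due to Tyrtyshnikov and Zamarashkin (2002).

\begin{lemma}\label{toep}
Let $x=(X_1,\dots,X_p)^\top$ and $\Gamma=\E xx^\top$. For $t>0$ put $h=\mathbf 1_\A/(\varphi+t)$, $Y=h*X$ and $y=(Y_1,\dots,Y_p)^\top$. Then $F^\Gamma\to H$, $\|(\Gamma+t)^{-1}x-y\|_*=0$, and
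\[
p^{-1}x^\top(\Gamma+t)^{-1}x\to\int h\,d\mu_\omega\quad\text{in }\mathbb L^1 .
\]
\end{lemma}

\noindent\textbf{Proof.} Put $R=(\Gamma+t)^{-1}$. The matrix $\Gamma$ dominates the Toeplitz matrix with symbol $\varphi\wedge b$. Szeg\"o's theorem for bounded symbols, followed by $b\to\infty$, gives $\limsup p^{-1}\Tr R\le\int h\,d\Leb$. Let $g$ be a real even trigonometric polynomial with Toeplitz matrix $T_g$. Then
\begin{align*}
0\le p^{-1}\E|Rx-T_gx|^2&\le p^{-1}\Tr\big((R-T_g)(\Gamma+t)(R-T_g)\big)\\
&=p^{-1}\Tr R-2\int g\,d\Leb+\int g^2d(\mu+t\Leb)+o(1)\\
&=p^{-1}\Tr R-\int h\,d\Leb+\int(g-h)^2d(\mu+t\Leb)+o(1).
\end{align*}
Let $g\to h$ in $\mathbb L^2(\mu+t\Leb)$. We obtain $p^{-1}\Tr R\to\int h\,d\Leb$ for every $t$, that is, $F^\Gamma\to H$. All but a bounded number of coordinates of $T_gx$ are those of $g*X$, so we also obtain $\|Rx-y\|_*=0$. Finally, by the ergodic theorem, $p^{-1}\ip xy$ converges in $\mathbb L^1$ to $\E(X_0Y_0|\mathcal I)=\int h\,d\mu_\omega$. \fin

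\subsection{Proof of Proposition \ref{suff}}

\step{Step 1: The interpolation.} Put $u=(a/N)^{1/2}Q^{1/2}x$ and $C=N\E uu^\top=DQ\le I$. Let $(a_k,x_k,u_k)$, $k\ge1$, be independent copies of $(a,x,u)$, also independent of $(a,x,u)$. Define
\begin{equation}\label{M}
M_k=I-\frac kNC+\sum_{j\le k}\frac{u_ju_j^\top}{a_j},\qquad G_k=\Big(M_{k-1}-\frac CN\Big)^{-1},\qquad w_k=a_k+u_k^\top G_ku_k .
\end{equation}
Note that $G_k$ depends only on the variables of index less than $k$, and that
\begin{equation}\label{M2}
Q^{-1/2}M_kQ^{-1/2}=s+\Big(1-\frac kN\Big)D+\frac1N\sum_{j\le k}x_jx_j^\top .
\end{equation}
Fix $\eta\in(0,1)$ and $n=[(1-\eta)N]$. For $k\le n$, the matrices $G_k$ and $M_k^{-1}$ have norm at most $1/\eta$. The Sherman--Morrison formula gives $M_k^{-1}=G_k-G_ku_ku_k^\top G_k/w_k$. Also $M_{k-1}^{-1}=G_k-G_kCG_k/N+E_k$ with $\|E_k\|\le\eta^{-3}N^{-2}$. Therefore
\begin{equation}\label{incr}
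M_k^{-1}-M_{k-1}^{-1}=G_k\Big(\frac CN-u_ku_k^\top\Big)G_k+\Big(1-\frac1{w_k}\Big)G_ku_ku_k^\top G_k-E_k .
\end{equation}
The first term is a martingale difference. For the second, since $u_k^\top G_k^2u_k\le w_k/\eta$, every $A\ge0$ satisfies
\begin{equation}\label{drift}
|1-1/w_k|\;u_k^\top G_kAG_ku_k\le\eta^{-1}\|A\|\,|w_k-1| .
\end{equation}

\step{Step 2: The variables $w_k$ stay close to $1$.} Let $e_k=\E|a+u^\top M_k^{-1}u-1|$. By assumption $e_0\to0$. Since $\E|u|^2\le p/N$ and $\|G_k-M_{k-1}^{-1}\|\le\eta^{-2}/N$,
\[
\E|w_k-1|\le e_{k-1}+O(1/N).
\]
Evaluate the quadratic form of \eqref{incr} at $u$. The first term gives
\[
\zeta_k=\E\big((u^\top G_ku_k)^2\,\big|\,u,(a_j,u_j)_{j<k}\big)-(u^\top G_ku_k)^2 .
\]
Let $v=u\mathbf 1_{\{|u|\le2\}}$ and define $v_k$ likewise. We have $\E|u|^2\mathbf 1_{\{|u|>2\}}\le2e_0$, so Lemma \ref{inc} applies to $\sqrt Nu$ and gives $N\|v\|_\square^8\to0$. Moreover,
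\[
\E\big|(u^\top G_ku_k)^2-(v^\top G_kv_k)^2\big|\le\frac{2}{\eta^2N}\E|u|^2\mathbf 1_{\{|u|>2\}}\le\frac{4e_0}{\eta^2N}\,.
\]
By \eqref{CS}, applied conditionally on $G_k$, we have $\E(v^\top G_kv_k)^4\le\eta^{-4}\|v\|_\square^8$. The orthogonality of martingale differences now yields
\[
\max_{k\le n}\E\Big|\sum_{j\le k}\zeta_j\Big|\le\eta^{-2}\big(N\|v\|_\square^8\big)^{1/2}+8\eta^{-2}e_0\to0 .
\]
For the second term of \eqref{incr}, integrate first over $u$ and use \eqref{drift} with $A=C/N$. Its expected absolute value is at most $\E|w_k-1|/(\eta N)$. Thus, uniformly in $k\le n$,
\[
e_k\le o(1)+\frac1{\eta N}\sum_{j<k}e_j .
\]
By Gronwall's lemma, $\max_{k\le n}e_k\to0$, and so $\max_{k\le n}\E|w_k-1|\to0$.

\step{Step 3: End of the proof.} Multiply \eqref{incr} by $Q$, take traces and expectations, and sum over $k$. By \eqref{drift} with $A=Q$, we get $\E\Tr(QM_n^{-1})-\Tr Q=o(p)$. Here $\Tr(QM_n^{-1})$ is the trace of the inverse of \eqref{M2} at $k=n$.

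Let $r_K$ be the number of eigenvalues of $D$ above $K$. The matrix \eqref{M2} differs from $s+\B$ by a matrix of norm at most $(1-n/N)K$ and a matrix of rank at most $N-n+r_K$. Hence
\[
\limsup p^{-1}\big|\E\Tr(\B+s)^{-1}-\Tr Q\big|\le\frac{\eta K}{s^2}+\frac{\eta}{cs}+\limsup\frac{r_K}{sp}\,.
\]
Let $\eta\to0$ and then $K\to\infty$. \fin

\subsection{Proof of Theorem \ref{general}}

Fix $s>0$ and take the constant $a=a_H(s)$. Put $t=s/a$. In the notation above,
\[
D=a\Sigma,\qquad u=N^{-1/2}(\Sigma+t)^{-1/2}x,\qquad C=\Sigma(\Sigma+t)^{-1}.
\]
The variable in \eqref{C1} is nonnegative and its mean converges to the stated limit. So convergence in \eqref{C1} is equivalent to convergence in $\mathbb L^1$. By \eqref{a}, at this value of $t$ it reads $\E|a+|u|^2-1|\to0$. When this holds, Lemma \ref{inc} shows that \eqref{C2} is equivalent to \eqref{tail} for $\sqrt Nu$, because $(\Sigma+t)^{-1/2}(\Sigma+1)^{1/2}$ and its inverse have bounded norm.

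Sufficiency now follows from Proposition \ref{suff}, \eqref{mean} and \eqref{a}. For necessity, assume that $F^{\B}\to F_{c,H}$ a.s.

\step{Step 1: A determinant inequality.} Define $M_k,G_k,w_k$ by \eqref{M} for all $k\le N$. Then $G_k^{-1}\ge I-C$, so $\|G_k\|\le1+\|\Sigma\|/t$. We have
\begin{align*}
\log\det M_k-\log\det M_{k-1}&=\log(w_k/a)-\log\det(I+G_kC/N)\\
&\le\log(w_k/a)-\Tr(G_kC)/N+p\|G_k\|^2/N^2 .
\end{align*}
As $\E\Tr(G_kC)/N=\E w_k-a$, the first two terms on the right have total expectation $\psi(a)-\E\psi(w_k)$. Summing over $k$ and using \eqref{M2}, we obtain
\begin{equation}\label{gap}
\sum_{k=1}^N\E\psi(w_k)\le\log\det(s+a\Sigma)+N\psi(a)-\E\log\det(s+\B)+\frac pN\Big(1+\frac{\|\Sigma\|}t\Big)^2 .
\end{equation}
This derivation is valid for any vector $x$ and any $a\in(0,1]$, with $t=s/a$.

\step{Step 2: The inequality is almost an equality.} We claim that
\begin{equation}\label{w}
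\frac1N\sum_{k\le N/2}\E|w_k-1|\to0 .
\end{equation}
Since $H$ may have heavy tails, we truncate. Let $V=\min(1,K/\Sigma)^{1/2}$, so that $Vx$ has second moment matrix $\Sigma\wedge K$. Let $H_K$ be the image of $H$ under $\lambda\mapsto\lambda\wedge K$. A superscript $K$ denotes the objects of Step 1 for $Vx$, with the same $s$ and $a$.

Fiedler (1971) proved that $\det(A+B)\ge\prod_i(\alpha_i+\beta_i)$ for nonnegative matrices whose eigenvalues $\alpha_i$ and $\beta_i$ are both listed in decreasing order. Apply this to $sV^{-2}$ and $\B$. If $\sigma_i$ and $\beta_i$ are the decreasing eigenvalues of $\Sigma$ and $\B$, we get
\[
\det(s+V\B V)\ge\prod_i\big(s+\beta_i\min(1,K/\sigma_i)\big).
\]
Let $\sigma,\beta,\beta_K$ be the nonincreasing quantile functions on $(0,1)$ of $H$, $F_{c,H}$, $F_{c,H_K}$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf\frac1p\E\log\det(s+V\B V)\ge\int_0^1\log\big(s+\beta(r)\min(1,K/\sigma(r))\big)\,dr .
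\end{equation}
For almost every $r$,
\[
\beta_K(r)\le\beta(r),\qquad\beta_K(r)\le(1+\sqrt c)^2K,\qquad\beta(r)\ge\sigma(r)/4\ \text{ if }cr<1/4 .
\]
To see this, use the Gaussian model, whose nonzero eigenvalues are those of $W\Sigma W^\top/N$ for a standard Gaussian $N\times p$ matrix $W$. We have $\Sigma\wedge K\le\Sigma$, $\Sigma\wedge K\le KI$, and $\Sigma\ge\sigma_iP_i$ for a projection $P_i$ of rank $i$. The largest eigenvalue of $WW^\top/N$ tends to $(1+\sqrt c)^2$. The $i$th eigenvalue of $WP_iW^\top/N$ tends to $(1-\sqrt{cr})^2$ when $i/p\to r<1/c$ (Bai and Silverstein, 2010, Chapter 5).

Consequently, the integrand in \eqref{fatou} is at least $\log(s+\beta_K(r))$ where $\sigma(r)\le K$. For large $K$, it is at least $\log(s+\beta_K(r))-\log(4(1+\sqrt c)^2)$ on the remaining set, which has measure $H((K,\infty))$. Now apply \eqref{gap} to $Vx$ and \eqref{shannon} to $H_K$. Since $a_{H_K}(s)\to a$ as $K\to\infty$, we obtain
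\[
\lim_{K\to\infty}\limsup_N\frac1N\sum_{k\le N}\E\psi(w_k^K)=0 .
\]
The same holds with $|w_k^K-1|$ in place of $\psi(w_k^K)$, because for each $\varepsilon>0$ there is $C_\varepsilon$ with $|w-1|\le\varepsilon+C_\varepsilon\psi(w)$.

It remains to remove the truncation. Let $r_K$ be the number of eigenvalues of $\Sigma$ above $K$. We have $u^K=Ju$ and $C^K=JCJ$, where $0\le J\le I$ and $I-J$ has rank $r_K$. Thus $G_k-G_k^K$ has rank at most $2r_K$, and $\E|u-u^K|^2\le r_K/N$. For $k\le N/2$, both $G_k$ and $G_k^K$ lie between $0$ and $2I$. It follows that
\[
\E|w_k-w_k^K|\le4r_K/N+4\sqrt{r_Kp}/N .
\]
Letting $N\to\infty$ and then $K\to\infty$ proves \eqref{w}.

\step{Step 3: Derivation of the two conditions.} Fix $\eta\in(0,1/4)$. By \eqref{w}, we can choose $k\in[\eta N,2\eta N]$ with $\E|w_k-1|\to0$. Take $u=u_k$, so that $u^\top G_ku\to1-a$ in $\mathbb L^1$. Put
\[
R=\Big(I+\sum_{j<k}u_ju_j^\top/a\Big)^{-1},\qquad\Delta=|u|^2-u^\top Ru .
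\]
Then $(1-2\eta)G_k\le R\le G_k$. The matrix $I-R$ lies between $0$ and $I$ and has rank less than $k$, so $\E\Delta\le2\eta$. Therefore $\limsup\E\big||u|^2-(1-a)\big|\le4\eta$. As $\eta$ is arbitrary, $|u|^2\to1-a$ in $\mathbb L^1$. This is \eqref{C1} at $t=s/a_H(s)$.

We deduce from $\Delta\le|u|^2-(1-2\eta)u^\top G_ku$ that $\Pp(\Delta>3\eta)\to0$. On the other hand, $R\le(I+u_ju_j^\top/a)^{-1}$ gives
\[
\Delta\ge\frac{\ip u{u_j}^2}{a+|u_j|^2}\qquad\text{for every }j<k .
\]
Let $\varepsilon=\sqrt{15\eta}$ and $\pi(u)=\Pp(|\ip u{u'}|>\varepsilon,\,|u'|\le2\mid u)$. Then
\[
\E\big(1-(1-\pi(u))^{k-1}\big)\le\Pp(\Delta>3\eta)\to0,
\]
so $N\pi(u)\to0$ in probability. By Chebyshev's inequality, $N\pi(u)\le|u|^2/\varepsilon^2$, which is uniformly integrable. Hence $N\E\pi(u)\to0$. Also
\[
N\,\Pp(|\ip u{u'}|>\varepsilon,\,|u'|>2)\le\varepsilon^{-2}\E|u|^2\mathbf 1_{\{|u|>2\}}\to0 .
\]
Thus $\sqrt Nu$ satisfies \eqref{tail}, and \eqref{C2} follows.

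Finally, the numbers $s/a_H(s)$ cover a half-line. The function $z\mapsto p^{-1}x^\top(\Sigma+z)^{-1}x$ is analytic for $\operatorname{Re}z>0$, and is locally bounded there by a constant times its value at any fixed positive point. Pass to subsequences along which \eqref{C1} holds a.s.\ for all large rational $t$. Vitali's theorem then gives \eqref{C1} for all $t>0$. \fin

\subsection{Proof of Theorem \ref{main} and Proposition \ref{space}}

Let $\mathcal U$ be the set of $V\in\mathbb L^2$ for which $(V\circ T,\dots,V\circ T^p)$ is incoherent. It is a closed linear subspace, invariant under $T$ and $T^{-1}$, and therefore stable under filtering. If $V$ has a bounded spectral density, the hypotheses of Lemma \ref{inc} hold, so $V\in\mathcal U$ is equivalent to \eqref{tail}. In particular, \eqref{L} means that $\xi_0\in\mathcal U$.

Take $t=1$ in Lemma \ref{toep}. The sequences $\xi$, $Y$ and $X^{\rm ac}=\mathbf 1_\A*X$ are filters of one another. Hence
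\begin{equation}\label{U}
\eqref{L}\iff X_0^{\rm ac}\in\mathcal U\iff Y_0\in\mathcal U\iff(\Gamma+1)^{-1}x\text{ is incoherent.}
\end{equation}
This also proves the assertion on bounded densities in Remark \ref{rem}.

The last property in \eqref{U} is equivalent to the incoherence of $z=(\Gamma+1)^{-1/2}x$. One implication is multiplication by a contraction. For the other, let $P$ be the spectral projection of $\Gamma$ on $[0,K]$. Then $Pz$ is the image of $(\Gamma+1)^{-1}x$ under a matrix of bounded norm, and $\|z-Pz\|_*^2\le H([K,\infty))$.

By Lemma \ref{toep}, $|z|^2/p$ is uniformly integrable. So Lemma \ref{inc} shows that \eqref{L} is equivalent to \eqref{C2}. Lemma \ref{toep} also shows that \eqref{E} is equivalent to \eqref{C1}. Theorem \ref{main} now follows from Theorem \ref{general}.

The map $X_0\mapsto X_0^{\rm ac}$ is the orthogonal projection on the absolutely continuous subspace of the unitary operator $V\mapsto V\circ T$. By \eqref{U}, the set in Proposition \ref{space} is the inverse image of $\mathcal U$ under this projection. It is thus a closed subspace containing $\mathcal U$ and all variables with singular spectral measure.

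The space $\mathbb L^2(\mathcal F_\infty)\ominus\mathbb L^2(\mathcal F_{-\infty})$ is the closed span of the shifts of the bounded $\mathcal F_0$-measurable variables $V$ with $\E(V|\mathcal F_{-1})=0$. For such a $V$, put $V_k=V\circ T^k$. The products $V_kV_k'$ are bounded martingale differences, so $\E(\sum_{k\le p}V_kV'_k)^4=O(p^2)$. Hence $V\in\mathcal U$. \fin

\subsection{Proof of Theorem \ref{mixture}}

Fix $s>0$ and consider the map
\[
a\mapsto\Big(1+c\int_\A(s+\varphi_a)^{-1}d\mu_\omega\Big)^{-1}.
\]
It preserves order, and its values lie between $(1+c\,\E(X_0^2|\mathcal I)/s)^{-1}$ and $1$. Its iterates starting from $a=1$ decrease. By dominated convergence, their limit $a$ solves the first equation in \eqref{fixed}.

The sequence $\sqrt aX$ is stationary, with conditional spectral measure $a\mu_\omega$ and spectral measure $\E(a\mu_\omega)\le\mu$. Its absolutely continuous component is $\sqrt aX^{\rm ac}$, and $\sqrt aX_0^{\rm ac}\in\mathcal U$. So $\sqrt aX$ satisfies \eqref{L}. Put $D=\E(axx^\top)$ and $Q=(s+D)^{-1}$. By the previous subsection, $\sqrt aQ^{1/2}x$ satisfies \eqref{tail}.

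Lemma \ref{toep}, applied to $\sqrt aX$, shows that $F^D$ converges to the law of $\varphi_a$, and that in $\mathbb L^1$
\[
a\,x^\top Qx/N\to ca\int_\A(s+\varphi_a)^{-1}d\mu_\omega=1-a .
\]
By Proposition \ref{suff}, $p^{-1}\E\Tr(\B+s)^{-1}\to\int(s+\varphi_a)^{-1}d\Leb$. The measures $\E F^{\B}$ are tight, since each has mean $\E X_0^2$. So they converge to a probability distribution $F^*$, and \eqref{mean} completes the proof. \fin

\subsection{Proof of Theorem \ref{counter}}

We construct a sequence, mixing of all orders, for which \eqref{L} holds along one sequence of values of $p$ and fails along another. By Theorem \ref{main} and \eqref{mean}, this is enough.

The system is a circle extension of a rank one transformation. The random spacers follow Ornstein (1972), the quadratic phases follow Littlewood (1966), and the use of flat polynomials to obtain a spectral density follows Guenais (1999). The three maps that start Step 1 appear in Baumeler and Wolf (2016), and we compose them as is done for subcube partitions in Kothari \textit{et al.} (2015).

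The notation of this subsection is local. We put $\mathbb T=\mathbb R/\mathbb Z$, $e(\theta)=e^{2\pi\mathrm i\theta}$ and $\hat g(\theta)=\sum_kg(k)e(-k\theta)$. The distance from $\theta$ to $\mathbb Z$ is $\|\theta\|$.

\step{Step 1: A flat polynomial with no frequent difference.} Let $m\ge1$, $D=3^m$ and $R=2^D$. There are maps $\kappa_1,\dots,\kappa_D$ from $\{0,1\}^D$ to $\{0,1\}^m$ such that:
\begin{itemize}
\item[(a)] if $b\ne b'$, some $\ell$ satisfies $\kappa_\ell(b)=\kappa_\ell(b')$ and $b_\ell\ne b'_\ell$;
\item[(b)] each $\kappa_\ell$ takes any given value for a proportion at most $(3/4)^m$ of the $b$.
\end{itemize}
For $m=1$, take $\kappa^0_\ell(b)=\mathbf 1\{b_{\ell+1}=0,\,b_{\ell+2}=1\}$, with indices modulo $3$. Property (b) is clear. If $b$ and $b'$ differ in one place, (a) holds because $\kappa^0_\ell$ does not depend on $b_\ell$. If they differ everywhere, it holds because at most one $\kappa^0_\ell$ is nonzero at each point. If they agree in one place only, say the third, take $\ell=1$ when $b_3=0$ and $\ell=2$ when $b_3=1$.

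To pass from $m$ to $m+1$, write $b=(b^1,b^2,b^3)$, let $\pi(b)\in\{0,1\}^3$ list the parities of the three blocks, and put $\kappa_{(i,\ell)}(b)=(\kappa^0_i(\pi(b)),\kappa_\ell(b^i))$. For uniform $b$ the two components are independent, which gives (b). For (a), choose $i$ by the case $m=1$ if $\pi(b)\ne\pi(b')$, and take any $i$ with $b^i\ne b'^i$ otherwise. Then choose $\ell$ by induction.

For $M\ge2$ and $\epsilon\in\{0,1\}$, let $c_\epsilon(k)=e(k^2/(4M)+\epsilon k/2)$ for $0\le k<M$, and $\gamma_\epsilon=|\hat c_\epsilon|^2/M$. For $0<t<M$,
\[
\int e(t\theta)\gamma_0(\theta)\,d\theta=\frac1M\sum_{k=0}^{M-1-t}e\Big(\frac{2kt+t^2}{4M}\Big).
\]
This geometric sum has modulus at most $1/t$. As a Riemann sum, it equals $\int_0^1e(tu/2)\,du+O(t/M)$. By Parseval's identity,
\[
\big\|\gamma_\epsilon-2\cdot\mathbf 1_{[\epsilon/2,(\epsilon+1)/2)}\big\|_2=O(M^{-1/4}).
\]
The fourth powers of the moduli of the Fourier coefficients of $\gamma_\epsilon$ therefore have a sum tending to $1+2\sum_{t\ge1\text{ odd}}(2/(\pi t))^4=4/3$.

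Consider the $L=RM^D$ indices $i=(b,i_1,\dots,i_D)$ with $b\in\{0,1\}^D$ and $0\le i_\ell<M$. Let $\Lambda$ be the disjoint union of the set of all $b$ and the set of all pairs $(\ell,k)$ with $1\le\ell\le D$ and $k\in\{0,1\}^m$. With the standard basis $(\mathbf e_\lambda)$ of $\mathbb Z^\Lambda$ and unimodular numbers $\beta_b$, define
\[
v_i=\mathbf e_b+\sum_\ell i_\ell\,\mathbf e_{\ell,\kappa_\ell(b)},\qquad
n(i)=\sum_\ell i_\ell M^{\ell-1}+M^D\sum_\ell b_\ell2^{\ell-1},\qquad
\chi_i=\beta_b\prod_\ell c_{b_\ell}(i_\ell).
\]
The map $n$ is a bijection onto $\{0,\dots,L-1\}$, and $n(i)$ is a linear function of $v_i$. A nonzero difference $v_i-v_{i'}$ determines either the component $b$ of $i$ or one of the values $\kappa_\ell(b)$. So, by (b),
\begin{equation}\label{diff}
\#\{(i,i'):v_i-v_{i'}=v\}\le(3/4)^mL\qquad\text{for }v\ne0 .
\end{equation}

On $\mathbb T^\Lambda$ put
\[
r(\vartheta)=\frac1L\Big|\sum_i\chi_ie(-v_i\cdot\vartheta)\Big|^2,\qquad
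r_b(\vartheta)=\prod_\ell\gamma_{b_\ell}(\vartheta_{\ell,\kappa_\ell(b)}),\qquad
\bar r=\frac1R\sum_br_b .
\]
Each $r_b$ is within $O_m(M^{-1/4})$ in $\mathbb L^2$ of $R$ times the indicator of a box of measure $1/R$. These boxes are disjoint by (a). Integrating over the coordinates $\vartheta_b$ turns $r$ into $\bar r$, and gives
\[
\int r^2=R^{-2}\Big(\sum_b\int r_b^2+2\sum_{b\ne b'}\int r_br_{b'}\Big).
\]
Since $\int r=1$, we conclude that, uniformly in $(\beta_b)$,
\begin{equation}\label{flat}
\|r-1\|_2^2+\|\bar r-1\|_2^2+\max_{b\ne b'}\int r_br_{b'}=O_m(M^{-1/4}).
\end{equation}

\step{Step 2: The transformation.} At stage $j\ge j_0$ we use Step 1 with $M=j^{20}$ and $m=m_j\ge2$. Let $m_j$ increase to infinity so slowly, and let $j_0$ be so large, that \eqref{flat} is at most $j^{-4}$, the sum of fourth powers above is at most $3/2$, and $\log L_j=o(j)$. We omit $j$ from the parameters when it is clear. Define
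\[
S=\Big[\frac{h_j}{j^2DM}\Big],\qquad h_j^+=h_j+DMS,\qquad h_{j+1}=Lh_j^+,
\]
with $h_{j_0}$ so large that $S_j\ge4^j$ for all $j\ge j_0$. Independently at each stage, choose the $\beta_b$ independent and uniform on the unit circle, and choose $\mathbf s$ uniformly in $\{1,\dots,S\}^\Lambda$. Put $t_i=n(i)h_j^++v_i\cdot\mathbf s$. Then $t_i=v_i\cdot\mathbf d$ for an integer vector $\mathbf d$, and $0<t_i-n(i)h_j^+\le h_j^+-h_j$.

At stage $j$ we have a tower with levels $0,\dots,h_j-1$. Each level is the product of an interval and the unit circle, whose coordinate is $U$. Below the top level, $T$ moves points up one level and leaves $U$ unchanged. To form the next tower, cut the interval into $L$ equal parts and place the $i$th column with its base at height $t_i$. On this column replace the coordinate $U$ by $U/\chi_i$. Fill the other levels with new sets.

Since $h_j^+/h_j\le1+j^{-2}$, the total measure is finite, and we normalize it to $1$. The measure $\nu_j$ of a level is nonrandom, and $\nu_jh_j\uparrow1$. The resulting $T$ is a circle extension of a rank one automorphism.

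Let $Z=U$ on the first tower and $Z=0$ elsewhere. Put $X_k=\operatorname{Re}Z\circ T^k$. Rotations of the circle commute with $T$, so $\E X_0=0$ and $\E(X_0X_k)=\frac12\operatorname{Re}\E(\bar Z\cdot Z\circ T^k)$.

\step{Step 3: Correlations at the random lags.} Consider a test function $V$ equal to $U^qg(\text{level})$ on some tower and to zero elsewhere. Here $q\in\mathbb Z$, $g$ has rational values, and $\sum g=0$ if $q=0$. These countably many functions include $Z$, and span a dense subspace of the centered functions in $\mathbb L^2$. Implied constants may depend on $V$.

On each later tower, $V=U^qg_j(\text{level})$ with $g_{j+1}(t_i+k)=\chi_i^qg_j(k)$ for $0\le k<h_j$. Put $\rho_j=\nu_j|\hat g_j|^2$ and $A_j(t)=\int e(t\theta)\rho_j\,d\theta$. Then $A_j(0)=\|V\|_2^2$, $A_j(t)=0$ for $|t|\ge h_j$, and
\begin{equation}\label{riesz}
\E(\bar V\cdot V\circ T^t)=A_j(t)+O(|t|/h_j),\qquad
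\rho_{j+1}=\frac{\rho_j}L\Big|\sum_i\chi_i^qe(-t_i\theta)\Big|^2 .
\end{equation}
For a quadruple of indices, write $v=v_{i^1}-v_{i^2}+v_{i^3}-v_{i^4}$. We claim that, almost surely, for every $V$ and all large $j$,
\begin{equation}\label{small}
|A_j(v\cdot\mathbf d)|\le2^{-j/3}\quad\text{for every quadruple with }v\ne0 .
\end{equation}

Let $\Theta_j=h_j^{-1}\int\rho_j^2$. By \eqref{riesz}, $\int\rho_{j+1}^2$ is $L^{-2}$ times a sum over quadruples of unimodular multiples of $\int\rho_j^2\,e(-(v\cdot\mathbf d)\theta)\,d\theta$. Such a term vanishes unless $|n(i^1)-n(i^2)+n(i^3)-n(i^4)|\le1$. This leaves at most $3L^3$ quadruples. For at most $9L^3/R$ of them, the component $b$ of $i^1$ equals that of another index. We bound each of these terms by $h_j\Theta_j$.

For the others, condition on the earlier stages. If $q\ne0$, averaging over $\beta_b$ gives zero. If $q=0$, averaging over $\mathbf s_b$ produces a factor of modulus at most $1/(2S\|\theta\|)$. In this case $\hat g(\theta)=O(\|\theta\|)$, and \eqref{riesz} gives $\rho_j(\theta)=O(h_j\|\theta\|)$. So the averaged term is $O(h_j/S)$. Altogether, with expectations over the random construction,
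\[
\E\Theta_{j+1}\le\frac9R\,\E\Theta_j+O(1/S_j),\qquad\text{whence}\qquad\E\Theta_j=O(2^{-j}).
\]

For $v\ne0$, the integer $v\cdot\mathbf d$ is independent of $A_j$ and has atoms of size at most $1/S$. Hence $\E|A_j(v\cdot\mathbf d)|^2\le(h_j/S)\E\Theta_j$. There are $L^4$ quadruples, and $L^4h_j/S=e^{o(j)}$. Markov's inequality and the Borel--Cantelli lemma prove \eqref{small}. From now on we fix a realization for which it holds.

\step{Step 4: Mixing and the spectral density.} By \eqref{riesz}, $\rho_{j+1}-\rho_j=\rho_j\sum_{k\ne0}\Phi_k$, where
\[
\Phi_k(\theta)=\frac1L\sum_{n(i)-n(i')=k}(\chi_i\bar\chi_{i'})^q\,e(-(t_i-t_{i'})\theta).
\]
By \eqref{diff} and \eqref{small}, $\int\rho_j|\Phi_k|^2\le(3/4)^m\|V\|_2^2+2^{-j/3}$. For a given $t$, the integral $\int e(t\theta)\rho_j\Phi_k$ vanishes unless $|t-kh_j^+|<h_j^+$, which leaves at most two values of $k$. By the Cauchy--Schwarz inequality, $\sup_t|A_{j+1}(t)-A_j(t)|\to0$.

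For $h_j\le t<h_{j+1}$, we have $A_j(t)=0$ and $\E(\bar V\cdot V\circ T^t)=A_{j+2}(t)+O(1/L_{j+1})$. So these correlations tend to zero for every test function, and $T$ is mixing. A mixing rank one automorphism is mixing of all orders (Kalikow, 1984; Ryzhikov, 1993). This property lifts to weakly mixing compact group extensions (Rudolph, 1985), so it holds for $T$.

From now on take $V=Z$, so that $\rho_{j+1}(\theta)=\rho_j(\theta)r(\theta\mathbf d)$. All frequencies of $(r-1)^2$ and $(\bar r-1)^2$ are vectors $v$ as in \eqref{small}. For each of these polynomials, the moduli of the coefficients sum to at most $(L+1)^2$. By \eqref{flat} and \eqref{small},
\begin{equation}\label{L1}
\int\rho_j(\theta)\big((r(\theta\mathbf d)-1)^2+(\bar r(\theta\mathbf d)-1)^2\big)\,d\theta=O(j^{-4}).
\end{equation}
Thus $\|\rho_{j+1}-\rho_j\|_1=O(j^{-2})$, and $\rho_j$ converges in $\mathbb L^1$. By \eqref{riesz}, the sequence $(X_k)$ has a spectral density.

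\step{Step 5: Condition \eqref{L} fails along $p=[h_j/2]$.} Put $\delta=\|X_0\|_2/10$. Let $Y=\mathbf 1_{\{\varphi\le K\}}*X$, and let $x,y$ be the corresponding vectors of length $p$. By ergodicity, we can fix $K$ such that, for large $j$,
\[
\Pp\big(|x|\ge9\delta\sqrt p,\ |x-y|\le\delta\sqrt p\big)\ge11/12 .
\]
Let $\mathcal E$ be the event that two independent points lie on the same level of tower $j$, that this level is less than $h_j-p$, and that $|U-U'|\le\delta$. Then $\liminf p\,\Pp(\mathcal E)>0$, and $|x-x'|\le\delta\sqrt p$ on $\mathcal E$.

Given $\mathcal E$, the law of each point has density at most $3$. So, with conditional probability at least $1/2$, we have $|y|,|y'|\ge8\delta\sqrt p$ and $|y-y'|\le3\delta\sqrt p$. These inequalities imply $\ip y{y'}>\delta^2p$. Hence $y$ violates \eqref{tail}, and $Y_0\notin\mathcal U$ by Lemma \ref{inc}. As $Y$ is a filter of $\xi$, \eqref{L} fails.

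\step{Step 6: Condition \eqref{L} holds along $p=h_{j+1}/R_j$.} The word $g_{j+1}$ is a concatenation of $R$ words $W_b$ of length $p$, which we extend by zero to $\mathbb Z$. For large $j$,
\[
|\hat W_b(\theta)|^2=M^D\nu_j^{-1}\rho_j(\theta)r_b(\theta\mathbf d)\le2p\,\rho_j(\theta)r_b(\theta\mathbf d).
\]
With probability tending to $1$, the point lies in tower $j+1$ below the last of these words. On that event, $x$ is the real part of the restriction to $\{1,\dots,p\}$ of a sum of two vectors in $\ell^2(\mathbb Z)$. Each has the form $\zeta=UW_b(\cdot+t)$, where $t$ ranges over $p$ consecutive integers and every pair $(b,t)$ has probability at most $1/(Rp)$. Put $\zeta=0$ off that event.

Restriction and real part are contractions. By \eqref{CS}, it suffices to approximate $\zeta$ for $\|\cdot\|_*$ by vectors $\tilde\zeta$ with $\E|\ip{\tilde\zeta}{\tilde\zeta'}|^4=o(p^3)$. Define $\tilde\zeta$ by replacing $W_b$ with the sequence $\tilde W_b$ whose Fourier transform is $\hat W_b\mathbf 1_{\{\rho_j\le K\}}$. Then
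\[
\E|\zeta-\tilde\zeta|^2\le2p\int_{\{\rho_j>K\}}\rho_j(\theta)\,\bar r(\theta\mathbf d)\,d\theta .
\]
By \eqref{L1} and the $\mathbb L^1$ convergence of $\rho_j$, we have $\|\zeta-\tilde\zeta\|_*\to0$ as $K\to\infty$. Next,
\[
\E|\ip{\tilde\zeta}{\tilde\zeta'}|^4\le\frac1{R^2p}\sum_{b,b'}\sum_{t\in\mathbb Z}|\ip{\tilde W_b(\cdot+t)}{\tilde W_{b'}}|^4 .
\]
The inner products on the right are the Fourier coefficients of a function of modulus at most $2pK(r_br_{b'})^{1/2}(\theta\mathbf d)$.

For large $j$, \eqref{small} forces $v\cdot\mathbf d\ne0$ whenever $v\ne0$. So the substitution $\vartheta=\theta\mathbf d$ preserves the integral of $r_br_{b'}$ and the list of nonzero Fourier coefficients of $r_b$. For $b\ne b'$, Parseval's identity and \eqref{flat} bound the sum over $t$ by $(2pK)^4j^{-8}$.

For $b=b'$ the function is nonnegative. For a nonnegative function $G$, the sum of the fourth powers of the moduli of its Fourier coefficients is $\|G*G\|_2^2$, which increases with $G$. The sum over $t$ is therefore at most $(2pK)^4(3/2)^D$. Since $R=2^D$,
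\[
\E|\ip{\tilde\zeta}{\tilde\zeta'}|^4\le16K^4p^3\big(j^{-8}+(3/4)^D\big)=o(p^3).
\]
Thus $X_0\in\mathcal U$ along this sequence, and \eqref{L} holds by \eqref{U}. \fin

\end{document}
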